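\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[comma]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xh}{\overline{x}}
\newcommand{\yl}{\underline{y}}
\newcommand{\yh}{\overline{y}}
\newcommand{\bl}{\underline{b}}
\newcommand{\bh}{\overline{b}}
\newcommand{\eop}{\hfill\qedsymbol}

\title{\bf On Bidding with Securities in the First Price Auction}
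\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{AHW} rank families of securities by their revenue in the second price auction with risk averse buyers, and leave the first price auction open. For monotone equilibria of the first price auction, we show that steepness is necessary and sufficient for a ranking under a likelihood ratio condition that is weaker than affiliation. Under the corresponding stochastic dominance condition, strong steepness is necessary and sufficient if buyers are risk neutral. The dependence assumptions that suffice for the second price auction give no ranking of crossing limited liability families. The ranking also fails without monotonicity: call options can raise an arbitrarily small fraction of the revenue from cash in every symmetric equilibrium. We find the exact condition on a family under which it always has a monotone equilibrium. With independent private values, and either risk neutral buyers or securities with increasing differences, it is also the exact condition under which the family outperforms every symmetric equilibrium of every flatter family.
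\end{abstract}

\section{Introduction} \label{sec:introduction}

Suppose that a seller auctions a resource and asks the buyers to bid with claims on its future return, such as debt, equity, or call options. \citet{DKS} show that a \textit{steeper} family of securities raises more revenue from risk neutral buyers. \citet{AHW} determine how far this principle extends in the second price auction. It holds for risk averse buyers if values depend on signals in the monotone likelihood ratio (MLR) sense. Under first order stochastic dominance (FOSD), it requires \textit{strong steepness}, which they prove to be sufficient and, for piecewise smooth families, necessary. Less is known about the first price auction. There \citet{DKS} assume that a buyer's expected profit is log-supermodular in his bid and signal (their Assumption~C), which restricts the securities and the distribution jointly. \citet{AHW} report that they were unable to extend their analysis to this format.

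The purpose of this paper is to determine when the ranking holds in the first price auction. Our main results are as follows:

\begin{enumerate}[(i)]
\item
Suppose that the MLR property holds conditionally on winning, as it does under affiliation, or under MLR with private values. Then the steeper of two families raises at least as much revenue, for every concave utility function, whenever both have monotone equilibria. Steepness is also necessary. If FOSD holds conditionally on winning and buyers are risk neutral, then strong steepness is necessary and sufficient.

\item
The second price results do not carry over in their full generality. Under the MLR property of \citet{AHW}, no two limited liability families that cross can be ranked, even with independent signals and risk neutral buyers. Under FOSD with risk averse buyers, cash can raise more than debt, even with independent private values.

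\item
Monotone equilibria need not exist, and the ranking can then be reversed by an arbitrarily large factor. This happens for call options against cash, with risk neutral buyers, independent private values, and MLR.

\item
A family with a full range of bids has a monotone equilibrium in every affiliated environment if and only if it satisfies a distribution free condition that we call \textit{sorting}. If buyers are risk neutral or the family has increasing differences, as all the common families do, then sorting is also necessary and sufficient for it to outperform all symmetric equilibria of all flatter families under independent private values and MLR. These equilibria may be mixed and nonmonotone.
\end{enumerate}

\noindent None of these results assumes that securities or strategies are differentiable. The necessity proofs in (i) also apply to the second price auction. They remove the smoothness hypothesis from the characterization of \citet{AHW}, and they supply the converse to the MLR ranking of that paper.

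Several papers are closely related. \citet{FH} study the insurance that steeper securities give to risk averse buyers and compare auction formats, and \citet{BKPW} study how risk aversion changes first price security bids. \citet{Orrillo} repairs a step in the first price argument of \citet{DKS} by means of a differential inequality, retaining risk neutrality, smoothness, and Assumption~C. Our Lemma~\ref{lemma:comparison} is a discrete form of that comparison argument. \citet{Athey}, \citet{RZ}, and \citet{QS} derive monotone equilibria from single crossing conditions on primitives. The sufficiency of sorting for existence is a result of the same kind; our contribution in (iv) is its necessity and the comparison with nonmonotone equilibria. Finally, \citet{CK} show that steep securities can select the wrong winner when better buyers need larger investments. In (iii) this happens although the investment is the same for all buyers.

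Section~\ref{sec:model} sets out the model. Section~\ref{sec:risk} ranks monotone equilibria with risk averse buyers, and Section~\ref{sec:dep} examines the dependence assumption. Section~\ref{sec:sorting} drops monotonicity, and Section~\ref{sec:conclusions} concludes. The longer proofs are in the appendices.

\section{Model, Notation, and Assumptions} \label{sec:model}

We use the symmetric model of \citet{AHW}. There are $N\ge 2$ buyers. Buyer $n$ observes a signal $Y_n\in[\yl,\yh]$, which we also call his type. If he wins, he invests $I\in\R$ and the resource returns $X_n\in[\xl,\xh]$. The seller is risk neutral. The buyers share a concave, increasing utility function $u:\R\to\R$ with $u(0)=0$. Throughout, ``increasing'' is meant strictly. Let $Z_1\triangleq\max\{Y_2,\ldots,Y_N\}$. We write $\mb z$ for a realization of $(Y_2,\ldots,Y_N)$ and $z$ for its largest coordinate.

\begin{assumption} \label{as:env}
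The distribution of $(X_n,Y_n,\mb Y_{-n})$ is the same for all $n$, and $Y_1$ has a positive density. Given $Y_1=y$, the vector $(X_1,\mb Y_{-1})$ has a positive density $f(x,\mb z|y)$ that is symmetric in $\mb z$. There is a nondecreasing function $\rho:[\yl,\yh]\to[0,\infty)$, left continuous and continuous at $\yl$, such that
\begin{equation} \label{eq:rho}
|\log f(x,\mb z|y')-\log f(x,\mb z|y)|\le\rho(y')-\rho(y)\qquad\text{for all $x$, $\mb z$, and $y\le y'$.}
\end{equation}
\end{assumption}

A joint distribution of this kind is called an \textit{environment}. It has \textit{private values} if the distribution of $X_1$ given all signals depends only on $Y_1$, and \textit{independent private values} if the signals are also independent. It is \textit{affiliated} if $f$ is log-supermodular in $(x,\mb z,y)$. Here a nonnegative function $h$ is log-supermodular if $h(\mb w\vee\mb w')h(\mb w\wedge\mb w')\ge h(\mb w)h(\mb w')$.

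Condition \eqref{eq:rho} is an addition to the model of \citet{AHW}. It holds if the joint density is positive and Lipschitz, and it allows jumps. It is no restriction under affiliation.\footnote{Under affiliation, $f(\cdot|y')/f(\cdot|y)$ is nondecreasing and has mean one under $f(\cdot|y)$. Hence \eqref{eq:rho} holds with $\rho(y)=\log[f(\xh,\yh,\ldots,\yh|y)/f(\xl,\yl,\ldots,\yl|y)]$ plus a constant. The continuity requirements are met after replacing $f(\cdot|y)$ by a one-sided limit at countably many $y$.}

\begin{definition}[FOSD and MLR] \label{def:dep}
An environment satisfies \textit{FOSD} (respectively, \textit{MLR}) if the distribution of $X_1$ given $Y_1=y$ and $Z_1=z$ is nondecreasing in $y$ and $z$ in the first order stochastic (respectively, likelihood ratio) order.
\end{definition}

Affiliation implies MLR, which implies FOSD. We assume FOSD throughout. Definition~\ref{def:dep} conditions on the signal that sets the price in a second price auction. The winner of a first price auction pays the same security for all values of that signal below his own, which suggests the following variant.

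\begin{definition}[Dependence conditional on winning] \label{def:wdep}
An environment satisfies \textit{W-FOSD} (respectively, \textit{W-MLR}) if, for every $t>\yl$, the distribution of $X_1$ given $Y_1=y$ and $Z_1\le t$ is nondecreasing in $y$ in the first order stochastic (respectively, likelihood ratio) order.
\end{definition}

We will repeatedly use the fact that products of log-supermodular functions are log-supermodular, and that integrating out some of the coordinates preserves this property \citep{KR}.

\begin{lemma} \label{lemma:dep}
With private values, W-FOSD is equivalent to FOSD and W-MLR to MLR. In general, affiliation implies W-MLR, and FOSD implies W-FOSD if the signals are affiliated.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, integrate the log-supermodular function $f(x,\mb z|y)\ind{z\le t}$ over $\mb z$. For the third, $Y_1$ and $Z_1$ are affiliated \citep{MW}. Hence $Z_1$ is stochastically nondecreasing in $y$ given $Y_1=y$ and $Z_1\le t$, and FOSD applies.
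\end{proof}

A bid $b\in[\bl,\bh]$ from a family $\Phi$ is a promise to pay $\phi(x,b)$ when the return is $x$. The winner's utility is then
\[
a(x,b)\triangleq u\big(x-I-\phi(x,b)\big).
\]
A second family is denoted by $\Psi$ and its securities by $\psi$. Other objects associated with $\Psi$ carry a tilde, as in $\wt a$.

\begin{assumption} \label{as:family}
The function $\phi$ is continuous and is nondecreasing in each argument, and distinct bids give distinct securities. For each $b$, the retained return $x-\phi(x,b)$ is nondecreasing and nonconstant in $x$.
\end{assumption}

\begin{assumption} \label{as:range}
For every signal vector $\mb y$, $\E[a(X_1,\bl)\,|\,\mb Y=\mb y]\ge0\ge\E[a(X_1,\bh)\,|\,\mb Y=\mb y]$.
\end{assumption}

\noindent \citet{AHW} order a family in expectation. We order it pointwise, so that it is ordered in every environment. Statements about all environments refer to those in which Assumption~\ref{as:range} holds for the families concerned. For $\xl=0<I<\xh$, the common families are \textit{cash} $b$ and \textit{debt} $\min(x,b)$ with $b\in[0,\xh-I]$, \textit{equity} $bx$ with $b\in[0,1-I/\xh]$, and \textit{call options} $(x-k)^+$ with strike $k\in[I,\xh]$, where a lower strike is a higher bid.

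In the first price auction the highest bidder wins and pays his own security. Ties are broken uniformly at random. A \textit{symmetric equilibrium} is a common strategy, possibly mixed, under which every type makes only optimal bids. Equilibrium payoffs are nonnegative, since a buyer can bid $\bl$.

\section{Risk Aversion} \label{sec:risk}

Define
\[
\Pi(b,t|y)\triangleq\E\big[a(X_1,b)\ind{Z_1\le t}\,\big|\,Y_1=y\big],\qquad v(b,y,z)\triangleq\E[a(X_1,b)\,|\,Y_1=y,Z_1=z].
\]
By FOSD, $v$ is nondecreasing in $y$ and $z$. Consequently,
\begin{equation} \label{eq:good-news}
t>\yl\ \text{ and }\ \Pi(b,t|y)\ge0\quad\Longrightarrow\quad v(b,y,z)\ge0\ \text{ for all }z>t.
\end{equation}

\begin{definition}[Monotone equilibrium]
A \textit{monotone equilibrium} is a symmetric equilibrium in a nondecreasing pure strategy $\beta$ in which ties are immaterial. That is, breaking ties in favor of the highest signal would change neither the payoff of any type nor the seller's expected revenue.
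\end{definition}

\noindent Every symmetric equilibrium in an increasing strategy is monotone. In a monotone equilibrium, type $y$ has payoff $U(y)=\Pi(\beta(y),y|y)$, and the revenue is $N\,\E[\phi(X_1,\beta(Y_1))\ind{Z_1\le Y_1}]$.

\begin{lemma} \label{lemma:ic}
A monotone equilibrium $\beta$ satisfies
\begin{equation} \label{eq:ic}
\Pi(\beta(y),y|y)\ge\Pi(\beta(t),t|y)\qquad\text{for all $y$ and $t$.}
\end{equation}
Any nondecreasing $\beta$ that satisfies \eqref{eq:ic} is continuous on $(\yl,\yh]$.
\end{lemma}
\begin{proof}
Let $b=\beta(t)$ and $t'=\sup\{s:\beta(s)\le b\}$. We may assume that $\Pi(b,t|y)>0$, so $b<\bh$. By \eqref{eq:good-news}, $\Pi(b,t|y)\le\Pi(b,t'|y)$. The right side is the limit of the payoffs from bids slightly above $b$, which proves \eqref{eq:ic}.

If $\beta$ jumps at $t_0>\yl$, there are fixed bids $b<b'$ and signals $t<y$ arbitrarily close to $t_0$ with $\beta(t)\le b<b'\le\beta(y)$. Then \eqref{eq:ic} gives $\Pi(b',y|y)\ge\Pi(b,t|y)$. However, by \eqref{eq:rho}, $\Pi(b',y|y)-\Pi(b',t|y)$ tends to zero, while $\Pi(b,t|y)-\Pi(b',t|y)$ stays above a positive constant.
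\end{proof}

The next definition is taken from \citet{AHW}. A function $g$ is \textit{quasi-monotone} if $g(x)>0$ implies $g(x')\ge0$ for all $x'>x$.

\begin{definition}[Steepness and strong steepness]
The family $\Phi$ is \textit{steeper} than $\Psi$, and $\Psi$ is \textit{flatter} than $\Phi$, if every difference $\phi(\cdot,b)-\psi(\cdot,b')$ is quasi-monotone. It is \textit{strongly steeper} if every such difference that takes both signs is nondecreasing.
\end{definition}

\begin{proposition} \label{prop:mlr}
The following statements hold:
\begin{enumerate}[(i)]
\item
Assume W-MLR, let $\Phi$ be steeper than $\Psi$, and suppose that each has a monotone equilibrium in the first price auction. Then $U\le\wt U$, and $\Phi$ raises at least as much expected revenue as $\Psi$.
\item
If $\Phi$ is not steeper than $\Psi$, then there are an investment $I$ and an affiliated environment with independent private values and two risk neutral buyers in which both families have monotone equilibria and $\Psi$ raises strictly more. This holds in both the first and the second price auction.
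\end{enumerate}
\end{proposition}

\noindent Part (i) is proved in Appendix~\ref{app:suff} and part (ii) in Appendix~\ref{app:nec}. The proof of (i) ranks revenue conditionally on the winner's signal. Since a family is steeper than itself, (i) also shows that a family has at most one monotone equilibrium, apart from the bid of type $\yl$.

\section{Positive Dependence} \label{sec:dep}

We first show that W-MLR cannot be replaced by MLR in Proposition~\ref{prop:mlr}. The proof is in Appendix~\ref{app:impossible}.

\begin{proposition} \label{prop:impossible}
Let $\xl=0$, and let $\Phi$ and $\Psi$ have limited liability, so that all their securities lie between $0$ and $x$. Suppose that some difference $\phi(\cdot,b)-\psi(\cdot,b')$ takes both signs. Then there are an investment $I>0$ and an environment with MLR, independent signals, and two risk neutral buyers in which both families have monotone equilibria in the first price auction and $\Psi$ raises strictly more than $\Phi$.
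\end{proposition}

\noindent The hypothesis is symmetric in the two families. Thus no two of debt, equity, and call options can be ranked in the first price auction under MLR, although MLR ranks all three in the second price auction.

We next relax W-MLR to W-FOSD. The two parts below are proved in Appendices~\ref{app:suff} and~\ref{app:nec}.

\begin{proposition} \label{prop:fosd}
The following statements hold:
\begin{enumerate}[(i)]
\item
Assume W-FOSD, and suppose that $\Phi$ and $\Psi$ have monotone equilibria in the first price auction. If buyers are risk neutral and $\Phi$ is strongly steeper than $\Psi$, then $U\le\wt U$ and $\Phi$ raises at least as much as $\Psi$. The same conclusion holds for concave $u$ if every difference $\wt a(\cdot,b')-a(\cdot,b)$ that takes both signs is nondecreasing.
\item
If $\Phi$ is not strongly steeper than $\Psi$, then the conclusion of Proposition~\ref{prop:mlr}(ii) holds with FOSD in place of affiliation.
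\end{enumerate}
\end{proposition}

\citet[Propositions 1 and 3(i)]{AHW} prove the ``if'' parts of the following statement. The ``only if'' parts follow from Propositions~\ref{prop:mlr}(ii) and~\ref{prop:fosd}(ii).

\begin{corollary}
In the second price auction, $\Phi$ raises at least as much as $\Psi$ for all $u$, all $I$, and all environments with MLR if and only if it is steeper. It does so for all $u$, all $I$, and all environments with FOSD if and only if it is strongly steeper.
\end{corollary}

In the first price auction, strong steepness is not sufficient if buyers are risk averse. Debt is strongly steeper than cash, yet it raises less in the next example.

\begin{example} \label{ex:debt}
Two buyers have independent private values and uniform signals on $[0,1]$. The return is uniform on $\{0,3,9\}$ if $y\le1/2$ and uniform on $\{0,9,10\}$ if $y>1/2$. Let $I=2$ and $u(w)=\min(w,5)$. In equilibrium the low types bid their break-even amount, which is $3$ with debt and $2$ with cash. Let $V(b)$ be a high type's expected utility from winning with bid $b$. High types bid so that $yV(\beta(y))=V(\beta(1/2))/2$. Their payoff is $7/6$ with debt and $1$ with cash.

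With debt, the winner's profit never exceeds $5$, so the buyers' total expected profit is $7/6$. With cash, it exceeds $5$ only if a high type bids less than $3$, that is, if $1/2<y<3/4$. The expected excess given a win is then at most $1/3$. The buyers' total expected profit is thus at most $1+2\int_{1/2}^{3/4}(y/3)\,dy=1+5/48$. The allocation is the same, so cash raises at least $1/16$ more than debt.

To meet the assumptions of Section~\ref{sec:model}, add $\eta w$ to $u(w)$. With $\zeta$ independent and uniform on $[0,10]$, replace the return $X$ by $(1-\eta)X+\eta\zeta$ with probability $1-\eta$, and by $\zeta$ otherwise. This preserves FOSD. The bids solve strictly monotone equations, so bids and revenues converge to those above as $\eta\to0$.
\end{example}

\section{Nonmonotone Equilibria} \label{sec:sorting}

So far we have compared monotone equilibria. The next result shows that the ranking depends on this restriction. The proof is in Appendix~\ref{app:calls}.

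\begin{proposition} \label{prop:calls}
For every $N\ge2$ there are an investment $I>0$ and an affiliated environment with independent private values and risk neutral buyers with the following properties. The first price auction with call options has a symmetric equilibrium but no monotone equilibrium. Each of its symmetric equilibria raises strictly less than the monotone equilibrium with cash. For every $N\ge3$, the ratio of the two revenues can be made arbitrarily small.
\end{proposition}

\noindent Lowering the strike costs a buyer something only when his return exceeds the strike. It is therefore cheaper for a pessimistic buyer, who may outbid an optimistic one. The following condition excludes this.

\begin{definition}[Sorting]
Given $u$ and $I$, the family $\Phi$ \textit{sorts} if, for all $b<b'$, the ratio $a(x,b')/a(x,b)$ is nondecreasing in $x$ on the set where $a(x,b')>0$.
\end{definition}

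\noindent In words, raising the bid costs a weakly smaller fraction of the winner's utility when the return is higher. Unlike Assumption~C of \citet{DKS}, this condition does not involve the distribution of values and signals.

Say that $\Phi$ has \textit{full range} if $a(\xl,\bl)<0$ and $a(\xh,\bh)\le0$. This means that the worst return is always a loss and that the highest bid never leaves a profit. Say that $\Phi$ has \textit{increasing differences} if $\phi(x,b')-\phi(x,b)$ is nondecreasing in $x$ for $b<b'$. The four common families have both properties.

\begin{proposition} \label{prop:sorting}
Fix $N$, $u$, and $I$, and let $\Phi$ have full range. The following are equivalent for the first price auction:
\begin{enumerate}[(i)]
\item
The family $\Phi$ sorts.
\item
The family $\Phi$ has a monotone equilibrium in every affiliated environment.
\item
In every affiliated environment, $\Phi$ has a symmetric equilibrium that gives each type at most his payoff in any symmetric equilibrium of any flatter family. (If $N\ge3$ and values are not private, the latter equilibrium is required to have ties with probability zero.)
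\end{enumerate}
If $u$ is linear or $\Phi$ has increasing differences, these are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item
In every affiliated environment with independent private values, $\Phi$ has a symmetric equilibrium that raises at least as much as every symmetric equilibrium of every flatter family.
\end{enumerate}
Moreover, (iv) implies (i) for every $u$ and every $\Phi$ with full range.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:sorting}. Full range is used only to derive (i) from the other statements. When $\Phi$ sorts, the equilibrium in (iii) and (iv) is its monotone equilibrium. For risk neutral buyers, revenue is the total surplus less the buyers' payoffs. Hence (iii) extends the revenue ranking to every affiliated environment in which, given all the signals, the buyer with the highest signal has the highest expected return.

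\begin{corollary} \label{cor:common}
Assume affiliation and $\xl=0<I<\xh$. For every concave $u$, cash and debt have monotone equilibria, and their revenues satisfy cash $\le$ debt. If $\log u(e^s)$ is concave in $s$, as it is under risk neutrality or constant absolute risk aversion, then equity also has a monotone equilibrium, and cash $\le$ debt $\le$ equity.
\end{corollary}
\begin{proof}
Let $w(x)>0$ be the profit under the higher of two bids. For cash and debt, the profit under the lower bid is $w(x)$ plus a constant. These families therefore sort because $\log u$ is concave. For equity it is $\kappa(x)w(x)$, where $\kappa\ge1$ is nonincreasing, and the hypothesis makes $u(w)/u(\kappa w)$ nondecreasing in $w$. Now apply Propositions~\ref{prop:sorting} and~\ref{prop:mlr}.
\end{proof}

Call options do not sort for any $u$. A seller who wants to be sure of a monotone equilibrium must use another family, and there is a best choice.

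\begin{corollary} \label{cor:best}
Let $\xl<I<\xh$. For $b\in[0,1]$, let $\phi^*(x,b)=0$ if $x\le I$, and
\[
\phi^*(x,b)=x-I-u^{-1}\big((1-b)\,u(x-I)\big)\qquad\text{if }x\ge I.
\]
This family sorts. In every affiliated environment, its monotone equilibrium raises at least as much as that of any sorting family whose lowest bid is the zero security. For risk neutral buyers it is $\phi^*(x,b)=b(x-I)^+$.
\end{corollary}
\begin{proof}
The winner's profit is nondecreasing in $x$. For $x\ge I$ it is at most $x-I$, and its utility rises no faster than $u(x-I)$. By concavity, the profit rises no faster than $x$, so Assumption~\ref{as:family} holds. The family sorts because the relevant ratios are constant.

Let $\Psi$ sort, with $\psi(\cdot,\bl)=0$. If $\phi^*(x,b)>\psi(x,b')$, then $x>I$ and $\wt a(x,b')/u(x-I)>1-b$. By sorting, this inequality persists at larger $x$. Hence $\Phi^*$ is steeper than $\Psi$, and Proposition~\ref{prop:mlr} applies.
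\end{proof}

\section{Conclusions} \label{sec:conclusions}

Steepness ranks families of securities in the first price auction under two provisos. Positive dependence must hold conditionally on winning, and higher signals must lead to higher bids. Neither proviso can be omitted. Under affiliation the first is automatic, and the second can be guaranteed exactly when the family sorts. Cash and debt sort, as does equity for risk neutral buyers, while call options do not.

Two questions are not settled here, and both concern risk averse buyers. Under W-FOSD we give a sufficient condition for a revenue ranking and show that strong steepness is not enough, but we do not have an exact condition. Against nonmonotone equilibria, we rank revenue only for independent private values and families with increasing differences.

\appendix

\section{Proofs of Propositions \ref{prop:mlr}(i) and \ref{prop:fosd}(i)} \label{app:suff}

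A quasi-monotone function $g$ on $[\xl,\xh]$ has a crossing point $x_c$, with $g\le0$ to its left and $g\ge0$ to its right. The first lemma restates the two tools of \citet{AHW}, the second of which goes back to \citet{Ohlin}.

\begin{lemma} \label{lemma:tools}
Let $\mu$ be a finite measure on $[\xl,\xh]$.
\begin{enumerate}[(i)]
\item
If $g$ is quasi-monotone and $\ell$ is positive and nondecreasing, then $\int g\ell\,d\mu\ge\ell(x_c)\int g\,d\mu$.
\item
If $g=\phi(\cdot,b)-\psi(\cdot,b')$ is quasi-monotone and $\int a(\cdot,b)\,d\mu\le\int\wt a(\cdot,b')\,d\mu$, then $\int g\,d\mu\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $g(x)(\ell(x)-\ell(x_c))\ge0$. For (ii), let $\kappa>0$ be a supergradient of $u$ at $w_c=x_c-I-\phi(x_c,b)$. Let $w$ and $\wt w$ be the profits under the two securities. To the left of $x_c$ we have $\wt w\le w\le w_c$, and to the right $w_c\le w\le\wt w$. By concavity, $u(\wt w)-u(w)\le\kappa(\wt w-w)=\kappa g$ everywhere. Now integrate.
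\end{proof}

The next lemma takes the place of the differential equation for equilibrium bids.

\begin{lemma} \label{lemma:comparison}
Let $\beta$ be a monotone equilibrium for $\Phi$ with payoff $U$, and let $\wt U$ be any nonnegative function. Suppose that for all $y>t>\yl$ and $\epsilon\ge0$,
\begin{equation} \label{eq:transfer}
U-\wt U\le\epsilon e^{\rho}\ \text{ on }[\yl,t]\quad\Longrightarrow\quad\Pi(\beta(t),t|y)-\wt U(y)\le\epsilon e^{\rho(y)}.
\end{equation}
Then $U\le\wt U$.
\end{lemma}
\begin{proof}
Write $f_y=f(\cdot|y)$ and $h_t(x,\mb z)=a(x,\beta(t))\ind{z\le t}$. By Lemma~\ref{lemma:ic} and dominated convergence, $t\mapsto h_t$ is continuous on $[\yl,\yh]$ in the norm $\|h\|=\int|h|f_{\yl}$. It is therefore uniformly continuous. By \eqref{eq:rho}, $|f_y-f_t|\le e^{\rho(\yh)}(\rho(y)-\rho(t))f_{\yl}$ for $t\le y$. By \eqref{eq:ic}, $\int(h_y-h_t)f_t\le0$. Hence, for $t\le y\le t+\delta$,
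\begin{equation} \label{eq:envelope}
U(y)-\Pi(\beta(t),t|y)=\int(h_y-h_t)f_y\le\int(h_y-h_t)(f_y-f_t)\le\omega(\delta)\big(\rho(y)-\rho(t)\big),
\end{equation}
where $\omega(\delta)\to0$ as $\delta\to0$.

Take a grid $\yl=t_0<\cdots<t_m=\yh$ of mesh at most $\delta$. We claim that $U-\wt U\le\omega(\delta)\rho(t_k)e^{\rho}$ on $[\yl,t_k]$. This holds for $k=0$ because $U(\yl)=0$. The step from $k$ to $k+1$ follows by adding \eqref{eq:envelope} to the conclusion of \eqref{eq:transfer} at $t=t_k$; that conclusion is trivial at $t=\yl$. Set $k=m$ and let $\delta\to0$.
\end{proof}

We can now prove both statements. Let $\beta$ and $\wt\beta$ be the two equilibria, and assume the premise of \eqref{eq:transfer}. Put $g=\wt a(\cdot,\wt\beta(t))-a(\cdot,\beta(t))$ and $D(y)=\E[g(X_1)\ind{Z_1\le t}\,|\,Y_1=y]$. Then
\[
D(t)=\wt U(t)-U(t)\ge-\epsilon e^{\rho(t)},\qquad\wt U(y)-\Pi(\beta(t),t|y)\ge D(y),
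\]
where the second inequality is \eqref{eq:ic} for $\Psi$. To verify \eqref{eq:transfer}, it is enough to show that
\begin{equation} \label{eq:D}
D(y)\ge rD(t)\quad\text{for some }r\in[0,e^{\rho(y)-\rho(t)}].
\end{equation}

In Proposition~\ref{prop:mlr}(i), $g$ is quasi-monotone. The function
\[
\ell(x)=\int_{z\le t}f(x,\mb z|y)\,d\mb z\Big/\int_{z\le t}f(x,\mb z|t)\,d\mb z
\]
is nondecreasing by W-MLR and is at most $e^{\rho(y)-\rho(t)}$ by \eqref{eq:rho}. Lemma~\ref{lemma:tools}(i) gives \eqref{eq:D}.

In Proposition~\ref{prop:fosd}(i), there are three cases. If $g\ge0$, take $r=0$. If $g\le0$, take $r=e^{\rho(y)-\rho(t)}$ and use \eqref{eq:rho}. Otherwise $g$ is nondecreasing, and W-FOSD gives \eqref{eq:D} with $r=\mathbb P[Z_1\le t|Y_1=y]/\mathbb P[Z_1\le t|Y_1=t]$.

Lemma~\ref{lemma:comparison} now gives $U\le\wt U$. The hypotheses of either proposition imply that $\Phi$ is steeper than $\Psi$. Lemma~\ref{lemma:tools}(ii) therefore turns $U(y)\le\wt U(y)$ into
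\[
\E\big[\big(\phi(X_1,\beta(y))-\psi(X_1,\wt\beta(y))\big)\ind{Z_1\le y}\,\big|\,Y_1=y\big]\ge0.
\]
Integrating over $y$ ranks the revenues. \eop

\section{Proofs of Propositions \ref{prop:mlr}(ii) and \ref{prop:fosd}(ii)} \label{app:nec}

We begin with an existence lemma that is also used in later appendices. Let $s_0$ be the largest bid such that $v(s_0,y,z)\ge0$ for all $y$ and all $z>\yl$. Consider the following single crossing condition:

\begin{quote}
(SC) If $s_0\le b\le b'$ and $t<t'$, and the function $y\mapsto\Pi(b',t'|y)-\Pi(b,t|y)$ vanishes at $y=t'$, then it is nonpositive for $y<t'$ and nonnegative for $y>t'$.
\end{quote}

\begin{lemma} \label{lemma:existence}
Assume (SC). Suppose also that $v$ is increasing in $y$, or that the environment is affiliated, or that $N=2$ and MLR holds. Then there is a monotone equilibrium with $\beta\ge s_0$.
\end{lemma}
\begin{proof}
Take a grid $\yl=t_0<\cdots<t_m=\yh$ and put $b_0=s_0$. We construct $b_k\ge b_{k-1}$ with
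\[
\Pi(b_k,t_k|t_k)=\Pi(b_{k-1},t_{k-1}|t_k).
\]
By (SC) applied to the earlier steps, the right side is at least $\Pi(b_0,t_0|t_k)=0\ge\Pi(\bh,t_k|t_k)$. It is at most $\Pi(b_{k-1},t_k|t_k)$, by the definition of $s_0$ if $k=1$ and by \eqref{eq:good-news} otherwise. Hence $b_k$ exists by continuity.

By (SC), the pair $(b_k,t_k)$ is the best of these pairs for every type in $[t_k,t_{k+1})$, and $(b_m,t_m)$ is the best for $\yh$. Assign the bids to these types accordingly, and let the mesh tend to zero. By Helly's selection theorem, a subsequence of the resulting step functions converges pointwise to a nondecreasing $\beta\ge s_0$. Since $\Pi$ is continuous in $(b,t)$, the limit satisfies \eqref{eq:ic}. By Lemma~\ref{lemma:ic}, $\beta$ is continuous once $\beta(\yl)$ is replaced by the right limit.

A bid below the range of $\beta$ yields zero, and a bid above it yields at most $\Pi(\beta(\yh),\yh|y)$. By \eqref{eq:ic}, it remains only to consider a bid $b$ that is made on a maximal interval $[t',t'']$ with $t'<t''$.

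Let $y\in[t',t'')$ with $y>\yl$. Then $\Pi(b,y|y)\ge0$, and $t=y$ maximizes $\Pi(b,t|y)$ on $[t',t'']$. By \eqref{eq:good-news}, $v(b,y,\cdot)=0$ on $(y,t'')$. Monotonicity of $v$ and $\Pi(b,y|y)\ge0$ then give $v(b,y,\cdot)=0$ on $(\yl,t'')$. This is impossible if $v$ is increasing in $y$.

In the other two cases, the distribution of $X_1$ given $(y,\mb z)$ is nondecreasing in every signal in the likelihood ratio order. Consider $\mb z\in(\yl,t'')^{N-1}$. The function $\E[a(X_1,b)|y,\mb z]$ is at least $v(b,y,\min_j z_j)=0$, is monotone, and has mean zero on this box. It therefore vanishes on the box. The continuity of $\rho$ from the left and at $\yl$ extends this to all $y\in[t',t'']$. Since $a(\cdot,b)$ is nondecreasing and nonconstant, and densities are positive, a nontrivial likelihood ratio shift strictly raises its mean. The distribution of $X_1$ is thus the same at all these signal vectors, and ties are immaterial.

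Finally, for a type $y\notin[t',t'']$, the function $\E[a(X_1,b)|y,\mb z]$ has one sign on the box. His payoff from $b$ lies between $\Pi(b,t'|y)$ and $\Pi(b,t''|y)$, so by \eqref{eq:ic} he does not gain by bidding $b$.
\end{proof}

We now construct the environments. If $\Phi$ is not strongly steeper than $\Psi$, there is a difference $g=\phi(\cdot,\wh b)-\psi(\cdot,\wt b)$ that takes both signs and has $g(x_1)>g(x_2)$ for some $x_1<x_2$. If $\Phi$ is not steeper, we can further require $g(x_1)>0>g(x_2)$. By continuity, $\wh b$ and $\wt b$ may be taken interior. We choose a continuous positive density $f_0$ and a continuous function $k$ with
\begin{equation} \label{eq:k}
\int gf_0=0,\qquad\int k=0,\qquad\int gk<0,\qquad\int_x^{\xh}k>0\quad\text{for }\xl<x<\xh.
\end{equation}
For Proposition~\ref{prop:fosd}(ii), take any $f_0$ with $\int gf_0=0$. Let $k$ be a narrow density near $x_2$, minus a narrow density near $x_1$, plus a small positive multiple of $x-(\xl+\xh)/2$. For Proposition~\ref{prop:mlr}(ii), let $f_0$ mix two positive densities concentrated near $x_1$ and $x_2$, with weights that make $\int gf_0=0$. If they are sufficiently concentrated, then $g(X)$ and $X$ have negative covariance under $f_0$. Take $k(x)=(x-\mu)f_0(x)$, where $\mu$ is the mean of $f_0$.

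Let two risk neutral buyers have independent private values and uniform signals on $[0,1]$. The density of $X_1$ given $Y_1=y$ is $f_y=f_0+\epsilon yk$, and $I=\int(x-\phi(x,\wh b))f_0(x)\,dx$. For small $\epsilon>0$, Assumptions~\ref{as:env} and~\ref{as:range} hold for both families. By \eqref{eq:k}, FOSD holds and $v$ is increasing in $y$. With the second choice of $k$, the environment is affiliated. Let $s(y)$ and $\wt s(y)$ be the break-even bids of type $y$. They converge uniformly to $\wh b$ and $\wt b$ as $\epsilon\to0$. We can thus fix $\epsilon$ so that
\begin{equation} \label{eq:neg}
\int\big(\phi(\cdot,b)-\psi(\cdot,b')\big)k<0\qquad\text{for all }b\in[s(0),s(1)],\ b'\in[\wt s(0),\wt s(1)].
\end{equation}

In the second price auction, buyers bid their break-even amounts. Put $g_z=\phi(\cdot,s(z))-\psi(\cdot,\wt s(z))$, so that $\int g_zf_z=0$. Given signals $y>z$, the revenue from $\Phi$ minus that from $\Psi$ is $\int g_zf_y=\epsilon(y-z)\int g_zk<0$.

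In the first price auction, $s_0=s(0)$. The function in (SC) is affine in $y$ and nonpositive at $y=0$, so (SC) holds. Lemma~\ref{lemma:existence} gives monotone equilibria for both families. Their bids lie in the intervals in \eqref{eq:neg}, because payoffs are nonnegative. By \eqref{eq:ic}, $U$ is a maximum of affine functions of $y$, and so
\[
U(y)=\epsilon\int_0^y t\int\big(x-\phi(x,\beta(t))\big)k(x)\,dx\,dt.
\]
The same formula holds for $\Psi$. By \eqref{eq:neg}, $U(y)>\wt U(y)$ for $y>0$. The allocations agree, so $\Psi$ raises strictly more. \eop

\section{Proof of Proposition \ref{prop:impossible}} \label{app:impossible}

Choose interior bids such that $g=\phi(\cdot,\wh b)-\psi(\cdot,\wt b)$ takes both signs, and a continuous positive density $f_0$ with $\int gf_0=0$. Put $I=\int(x-\phi(x,\wh b))f_0(x)\,dx\in(0,\xh]$. Choose $\xi\in(0,\xh)$ with $C\triangleq\int_\xi^{\xh}gf_0\ne0$, and let $\tau=\pm I/(4\xh)$ have the sign of $C$. The positive constants $\alpha$, $\eta$, and $\sigma$ below are taken small, in this order.

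Let $h(x)=\alpha(\ind{x>\xi}+\ind{x>\eta}-c)$, where $c$ makes $\int hf_0=0$. Put $f_L=(1-h)f_0$ and $f_H=(1+h)f_0$, and let $f_S$ be $f_0$ conditioned on $[0,\eta]$. The two signals are independent and uniform on $[0,1]$. Given $Y_1=y$ and $Y_2=z$, the density of $X_1$ is
\[
f_j+\sigma_j\ind{y>2/3}(f_j-f_S),
\]
where $j=L$ if $z\le1/3$ and $j=H$ otherwise, $\sigma_L=(1+\tau)\sigma$, and $\sigma_H=\sigma$. Assumptions~\ref{as:env} and~\ref{as:range} hold for small $\alpha$ and $\sigma$.

We check MLR. The likelihood ratio in $y$ is nondecreasing because $f_S/f_j$ is constant on $[0,\eta]$ and zero beyond it. For $y\le2/3$, the likelihood ratio in $z$ is $(1+h)/(1-h)$, which is nondecreasing and jumps up at $\eta$. For $y>2/3$, this ratio is multiplied by one constant on $[0,\eta]$ and by another on $(\eta,\xh]$. Both constants tend to one as $\sigma\to0$, so the ratio remains nondecreasing.

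Let $R_j(b)=\int(x-\phi(x,b))f_j(x)\,dx$ and $w(t)=\min(t,1/3)$. Limited liability gives $0\le R_j\le\xh$ and $R_S\le\eta$. The function $\Pi(b,t|y)$ equals $\Pi_0$ for $y\le2/3$ and $\Pi_1$ for $y>2/3$, where
\begin{align*}
\Pi_0(b,t)&=w(t)R_L(b)+(t-w(t))R_H(b)-tI,\qquad\Pi_1=(1+\sigma)\Pi_0+\sigma J,\\
J(b,t)&=t\big(I-R_S(b)\big)+\tau w(t)\big(R_L(b)-R_S(b)\big).
\end{align*}
Suppose that $b\le b'$, $t<t'$, and $\Pi_0(b',t')\ge\Pi_0(b,t)$. Then
\begin{align*}
J(b',t')-J(b',t)&\ge(t'-t)(I-\eta-|\tau|\xh),\\
J(b',t)-J(b,t)&\ge-|\tau|w(t)\big(R_L(b)-R_L(b')\big)\ge-|\tau|\big(\Pi_0(b,t)-\Pi_0(b',t)\big)\\
&\ge-|\tau|\big(\Pi_0(b',t')-\Pi_0(b',t)\big)\ge-|\tau|\xh(t'-t).
\end{align*}
For $\eta<I/2$ the sum is positive, so $\Pi_1(b',t')>\Pi_1(b,t)$. This proves (SC), and the same argument applies to $\Psi$. By Lemma~\ref{lemma:existence}, both families have monotone equilibria.

In any monotone equilibrium, the types $y\le2/3$ have the same payoff as type $0$, which is zero. Hence $\Pi_0(\beta(2/3),2/3)=0$, that is, $\beta(2/3)=\wh b$. The types $y>2/3$ have a common payoff, which by continuity of $\beta$ is $\Pi_1(\wh b,2/3)=\sigma J(\wh b,2/3)$. The same holds for $\Psi$ with $\wt b$. For $y>2/3$ we obtain
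\[
U(y)-\wt U(y)=\frac{\sigma}{3}\left(\tau\int ghf_0+(2+\tau)\int gf_S\right).
\]
As $\eta\to0$, the expression in parentheses tends to $\tau\alpha C>0$. The buyers thus earn more under $\Phi$. The total surplus is the same, so $\Psi$ raises strictly more. \eop

\section{Proof of Proposition \ref{prop:calls}} \label{app:calls}

A \textit{three-class environment} has independent private values and uniform signals on $[0,1]$. The intervals $[0,p_0]$, $(p_0,p_0+p_1]$, and $(p_0+p_1,1]$, of positive lengths $p_0$, $p_1$, and $p_2$, are the classes $0$, $1$, and $2$. In class $i$ the return has a continuous positive density $f_i$ with mean $\mu_i$, and $f_{i+1}/f_i$ is increasing. Such an environment is affiliated. Put $V_i(b)=\int a(\cdot,b)f_i$, so that $V_0<V_1<V_2$. Let $s_0$ solve $V_0(s_0)=0$, and put $G_0=p_0^{N-1}$. All types in class $i$ have the same equilibrium payoff, denoted by $U_i$.

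\begin{lemma} \label{lemma:three}
A three-class environment has a symmetric equilibrium. In every symmetric equilibrium, $U_0=0$ and $U_i\ge G_0V_i(s_0)$. Almost surely, class $0$ bids $s_0$, while classes $1$ and $2$ bid above $s_0$ and do not tie.
\end{lemma}
\begin{proof}
Almost every equilibrium bid wins with positive probability, so class $0$ bids at most $s_0$. Bids slightly above $s_0$ then give $U_i\ge G_0V_i(s_0)$, which is positive for $i=1,2$. A buyer with a positive payoff does not bid at an atom of the bid distribution, since a slightly higher bid would be better. If $U_0$ were also positive, there would be no atoms. The lowest bids would then give arbitrarily small payoffs, a contradiction. Thus $U_0=0$, so bids below $s_0$ never win and are almost surely not made. This proves the stated properties.

For existence, let $\lambda>0$ and $M_\lambda=\max\{\lambda V_1,V_2\}$. Define a bid distribution $F_\lambda$ by $F_\lambda(b)^{N-1}=G_0M_\lambda(s_0)/M_\lambda(b)$, from $b=s_0$ until this expression reaches one. It has an atom of size $p_0$ at $s_0$ and an atomless remainder $\nu_\lambda$ of mass $p_1+p_2$. Against $F_\lambda$, the bid $s_0$ is optimal for class $0$. A bid above $s_0$ in the support is optimal for class $1$ if $\lambda V_1\ge V_2$ there, and for class $2$ if $\lambda V_1\le V_2$ there. We can divide $\nu_\lambda$ between the two classes accordingly, unless
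\[
\nu_\lambda\{\lambda V_1>V_2\}>p_1\qquad\text{or}\qquad\nu_\lambda\{\lambda V_1<V_2\}>p_2.
\]
These inequalities define disjoint sets of $\lambda$, which are open because $\nu_\lambda$ is weakly continuous in $\lambda$. The first contains all large $\lambda$ and the second contains $\lambda=1$. Since $(0,\infty)$ is connected, some $\lambda$ lies in neither.
\end{proof}

Take $[\xl,\xh]=[0,1]$ and $f_i(x)\propto e^{-\theta_ix}$ with $\theta_0>\theta_1>\theta_2=0$, and let $I=\mu_0$. Fix $\theta_1$ and the $p_i$ arbitrarily. We will take $\theta_0$ large, so that $I$ is small. Index call options by their strike $k$, and let $S_i(x)=\int_x^1f_i$. Then
\[
V_i(k)=\int_0^kS_i-I,
\]
and class $0$ breaks even at $k=1$. Put $v_i=\mu_i-I$. By Lemma~\ref{lemma:three}, $U_i\ge G_0v_i$. A strike chosen by class $1$ or $2$ therefore satisfies $k-I\ge V_i(k)\ge G_0v_1$, which implies $k\ge k_*\triangleq G_0\mu_1$.

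The ratio $S_2/S_1$ is increasing and extends continuously to $[0,1]$. Hence
\[
\frac{S_2(k)}{S_1(k)}>\frac{\int_0^kS_2}{\int_0^kS_1}\qquad\text{on }[k_*,1].
\]
By compactness, for small $I$ we have $V_1>0$ and $S_2/S_1>V_2/V_1$ on this interval. Thus $V_2/V_1$ is increasing there. If $k_i$ is an optimal strike for class $i$, multiplying the two optimality inequalities gives $V_2(k_2)/V_1(k_2)\ge V_2(k_1)/V_1(k_1)$, so $k_1\le k_2$. Since there are no ties, class $1$ outbids class $2$ almost surely. In particular, there is no monotone equilibrium.

A buyer in class $1$ can copy a strike $k<1$ used by class $2$. Therefore
\[
U_1\ge U_2V_1(k)/V_2(k)>U_2v_1/v_2\ge G_0v_1.
\]
Let $v^w$ be the value $v_i$ of the winner's class, and let $K$ be the number of buyers outside class $0$. Note that $v_0=0$ and $N\sum_ip_iG_0v_i=\E[v^w\ind{K=1}]$. The revenue from call options is
\[
\E[v^w]-N\sum_ip_iU_i<\E[v^w\ind{K\ge2}].
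\]
When $K\ge2$, the winner has the lowest positive value, so $v^w$ is at most the second highest value. With cash, type $y$ bids the expectation of the highest rival value given $Z_1\le y$, and the revenue is the expected second highest value. Call options thus raise strictly less.

Finally, let $p_0=p_2=p$, and choose $\theta_1$ so that $\mu_1\le p^N$. Class $2$ wins only if class $1$ is absent, so call options raise at most $p^N+(2p)^N$. Cash raises at least $p^2(1/2-p^N)$. For $N\ge3$ the ratio tends to zero with $p$. \eop

\section{Proof of Proposition \ref{prop:sorting}} \label{app:sorting}

Against a nonmonotone strategy, the winning event need not have the form $\{Z_1\le t\}$, so we first extend the notation. Fix $t$. Let $W(\mb z)=\prod_jw(z_j)$, where $0\le w\le1$ and $w=1$ on $[\yl,t]$. Let $f^0$ and $f^1$ be positive densities of $(x,\mb z)$, symmetric in $\mb z$, such that $f^i(x,\mb z)$ is log-supermodular in $(i,x,\mb z)$. Under affiliation, the conditional densities of a lower and a higher type are such a pair. Put
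\[
\Pi^i(b,W)=\int a(x,b)W(\mb z)f^i,\qquad\Pi^i(b,t)=\int a(x,b)\ind{z\le t}f^i.
\]

\begin{lemma} \label{lemma:sc}
The following statements hold:
\begin{enumerate}[(i)]
\item
If $\Phi$ is steeper than $\Psi$ and $\Pi^0(b,W)\le\wt\Pi^0(b',W)$, then $\Pi^1(b,W)\le\wt\Pi^1(b',W)$.
\item
If $\Pi^0(b,W)\ge0$, then $\Pi^1(b,W)\ge\Pi^1(b,t)$.
\item
If $\Phi$ sorts and $b\le b'$, then $\Delta^i\triangleq\Pi^i(b',W)-\Pi^i(b,t)$ satisfies $\Delta^1\ge r\Delta^0$ for some $r>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_{i0}(x)$ and $m_{i1}(x)$ be the integrals of $Wf^i$ over $\{\mb z:z\le t\}$ and $\{\mb z:z>t\}$. By symmetry, up to a constant factor we may integrate only over vectors $\mb z$ whose coordinates are in descending order. These form a sublattice on which $z$ is the first coordinate. The constraint $j=\ind{z>t}$ then also defines a sublattice. Hence $m_{ij}(x)$ is log-supermodular in $(i,j,x)$.

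In particular, $(m_{10}+m_{11})/(m_{00}+m_{01})$ is nondecreasing, and (i) follows from Lemma~\ref{lemma:tools}(i). If $W=0$ almost everywhere on $\{z>t\}$, then (ii) is trivial, and (iii) holds because $\Delta^0$ and $\Delta^1$ are both zero or both negative. We may thus assume that $m_{01}$ and $m_{11}$ are positive. Then $m_{11}/(m_{00}+m_{01})$ is nondecreasing. Under the hypothesis of (ii), Lemma~\ref{lemma:tools}(i) gives $\int a(\cdot,b)m_{11}\ge0$, which is the claim.

For (iii), put $d=a(\cdot,b)-a(\cdot,b')\ge0$ and $\lambda_i=\int d\cdot m_{i0}\big/\int d\cdot m_{i1}$, with $\lambda_i=0$ if $b=b'$. Log-supermodularity gives $0\le\lambda_1\le\lambda_0$, and
\[
\Delta^i=\int\big(a(\cdot,b')-\lambda_id\big)m_{i1}.
\]
The function $a(\cdot,b')-\lambda_0d$ is nonpositive where $a(\cdot,b')\le0$. Elsewhere it has the sign of $(1+\lambda_0)a(x,b')/a(x,b)-\lambda_0$. It is therefore quasi-monotone, because $\Phi$ sorts. By Lemma~\ref{lemma:tools}(i), $\Delta^1\ge\int(a(\cdot,b')-\lambda_0d)m_{11}\ge r\Delta^0$ for some $r>0$.
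\end{proof}

\noindent\textbf{Proof that (i) implies (ii)}:

Lemma~\ref{lemma:sc}(iii) with $W=\ind{z\le t'}$ gives (SC). Now apply Lemma~\ref{lemma:existence}. \eop

\medskip\noindent\textbf{Proof that (i) implies (iii)}:

Let $\beta$ be the monotone equilibrium of $\Phi$. Let $\sigma(\cdot|y)$ be the bid distribution of type $y$ in a symmetric equilibrium of a flatter family $\Psi$, with payoff $\wt U$. Put $W_b(\mb z)=\prod_j\sigma([\bl,b]\,|\,z_j)$. Then $\wt\Pi(b,W_b|y)$, defined as above with the density $f(\cdot|y)$, is the payoff from bidding $b$ and winning all ties. We claim that
\begin{equation} \label{eq:ties}
\wt\Pi(b,W_b|y)\le\wt U(y),\qquad\text{with equality if $b$ is optimal for $y$.}
\end{equation}
The inequality follows by considering bids slightly above $b$, or from Assumption~\ref{as:range} if $b=\bh$. Equality is clear if ties have probability zero. With private values, an optimal bid either never wins or has nonnegative expected utility given a win, so winning ties does not hurt. With $N=2$, the payoff from $b$ is the average of the payoffs from winning and from losing the tie, and both are at most $\wt U(y)$. This proves \eqref{eq:ties}.

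We verify \eqref{eq:transfer}. Fix $y>t>\yl$ and assume its premise. Let $b^*$ be the top of the support of the measure $\int_{\yl}^t\sigma(\cdot|s)\,ds$. If this measure has an atom at $b^*$, put $w(s)=\sigma([\bl,b^*]\,|\,s)$, and let $y_n$ be a fixed type in $[\yl,t]$ for which $b^*$ is optimal. Otherwise, put $w(s)=\sigma([\bl,b^*)\,|\,s)$, and choose types $y_n\le t$ with optimal bids $b_n<b^*$ that converge to $b^*$. In both cases $w=1$ on $[\yl,t]$, after a change on a null set. Let $W(\mb z)=\prod_jw(z_j)$. By \eqref{eq:ties}, \eqref{eq:rho}, and dominated convergence,
\[
\wt\Pi(b^*,W|y)\le\wt U(y),\qquad\wt\Pi(b^*,W|y_n)-\wt U(y_n)\to0.
\]
Pass to a subsequence along which $\rho(y_n)$ converges, say to $\rho_0$. By \eqref{eq:rho}, $\log f(\cdot|y_n)$ converges uniformly to the logarithm of a density $f^0$. Put $f^1=f(\cdot|y)$. Lemma~\ref{lemma:sc} applies to this pair, and $f^1\le e^{\rho(y)-\rho_0}f^0$. Taking limits in \eqref{eq:ic} and in the premise of \eqref{eq:transfer} gives
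\[
P\triangleq\wt\Pi^0(b^*,W)\ge0,\qquad\Pi^0(\beta(t),t)\le P+\epsilon e^{\rho_0}.
\]

Let $c$ be the smallest bid with $c\ge\beta(t)$ and $\Pi^0(c,t)\le P$. Let $c'$ be the smallest bid with $\Pi^0(c',W)\le P$. Both exist by Assumption~\ref{as:range}. The difference $\Pi^0(\beta(t),t)-\Pi^0(c,t)$ is at most $\epsilon e^{\rho_0}$ and has a nonnegative integrand. Therefore
\begin{equation} \label{eq:step1}
\Pi^1(\beta(t),t)\le\Pi^1(c,t)+\epsilon e^{\rho(y)}.
\end{equation}
By Lemma~\ref{lemma:sc}(i),
\begin{equation} \label{eq:step2}
\Pi^1(c',W)\le\wt\Pi^1(b^*,W)\le\wt U(y).
\end{equation}
It remains to show that $\Pi^1(c,t)\le\Pi^1(c',W)$. If $c'>c$, then $\Pi^0(c',W)=P\ge\Pi^0(c,t)$, and Lemma~\ref{lemma:sc}(iii) applies. Suppose instead that $c'\le c$. We have $\Pi^0(c',W)\ge0$, since either it equals $P$ or $c'=\bl$. Lemma~\ref{lemma:sc}(ii) then gives $\Pi^1(c',W)\ge\Pi^1(c',t)\ge\Pi^1(c,t)$.

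Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:transfer}. Lemma~\ref{lemma:comparison} gives $U\le\wt U$. \eop

\medskip\noindent\textbf{Proof that (i) implies (iv)}:

If $u$ is linear, the claim follows from $U\le\wt U$, because the monotone equilibrium maximizes the total surplus. Suppose then that $\Phi$ has increasing differences. Relabel the signals to be uniform on $[0,1]$, and put $G(t)=t^{N-1}$.

In the equilibrium of $\Psi$, let $B$ be the bid of buyer $1$. Implement the tie-breaking rule by giving each buyer an independent uniform number. Let the \textit{rank} $T$ be the quantile of buyer $1$'s bid and number in the lexicographic order. Then $T$ is uniform on $[0,1]$, and he wins with probability $G(T)$. Put $V(b,y)=\E[a(X_1,b)|Y_1=y]$. A type who bids at an atom has $\wt V=0$ there, since he would otherwise make a loss or gain by bidding slightly more. Hence, almost surely,
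\begin{equation} \label{eq:rank}
G(T)\wt V(B,Y_1)=\wt U(Y_1).
\end{equation}
We have $\wt U(Y_1)\ge U(Y_1)\ge G(T)V(\beta(T),Y_1)$, so $\wt V(B,Y_1)\ge V(\beta(T),Y_1)$. By Lemma~\ref{lemma:tools}(ii), the revenue from $\Psi$ is at most $N\,\E[K(X_1,T)]$, where $K(x,t)=G(t)\phi(x,\beta(t))$.

The function $K$ is continuous. It is supermodular because $\phi$ is nondecreasing in $x$ and has increasing differences. We use the following rearrangement inequality \citep{Tchen}: among all couplings of two compactly supported distributions on $\R$, the comonotone coupling maximizes the expectation of a continuous supermodular function. Represent $X_1$ as the $\zeta$-quantile of its distribution given $Y_1$, with $\zeta$ uniform and independent of $(Y_1,T)$. For fixed $\zeta$, $X_1$ is a nondecreasing function of $Y_1$, and $T$ has the same distribution as $Y_1$. Thus $N\,\E[K(X_1,T)]\le N\,\E[K(X_1,Y_1)]$, which is the revenue from $\Phi$. \eop

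\medskip\noindent\textbf{Proof that each of (ii), (iii), and (iv) implies (i)}:

Suppose that $\Phi$ does not sort. We construct one flatter family and one environment in which all three statements fail. We may take $u$ to be affine beyond the largest possible profit, so that $u^{-1}$ is defined on $\R$.

\textit{Step 1: the flatter family.} There are returns $x_1<x_2$ and bids $b_0<b_1$ such that, with $a_i=a(x_i,\cdot)$ and $r=a_2/a_1$, we have $a_1(b_1)>0$ and $r(b_0)>r(b_1)\ge1$. Replace $b_0$ by the largest maximizer of $r$ on $[b_0,b_1]$. Then
\begin{equation} \label{eq:r}
r(b)<r(b_0)\qquad\text{for }b_0<b\le b_1.
\end{equation}
Since $a_2(b_1)<a_2(b_0)$, we can fix $p_0<1$ such that $G_0=p_0^{N-1}$ satisfies $G_0a_2(b_0)>a_2(b_1)$. Next fix $\wh b\in(b_0,b_1)$ so close to $b_0$ that
\begin{equation} \label{eq:bhat}
\frac{a_2(\wh b)-a_1(\wh b)}{r(b_0)-1}>G_0a_1(b_0).
\end{equation}
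This is possible because the left side tends to $a_1(b_0)$.

Let $\psi(\cdot,b)=\phi(\cdot,b)$ for $b\le\wh b$. For $b\ge\wh b$, let $\psi(x,b)=\max\{\phi(x,\wh b),L(b)\}$, where the floor $L$ increases linearly from $L(\wh b)=\phi(\xl,\wh b)$ to $L(\bh)=\xh-I$. This family satisfies Assumption~\ref{as:family}. It is flatter than $\Phi$, since a security of $\Phi$ that exceeds both $\phi(x,\wh b)$ and $L(b)$ at some $x$ stays at least as large as both to the right of $x$.

\textit{Step 2: the environment.} We use a three-class environment, in the notation of Appendix~\ref{app:calls}, that depends on a large parameter $n$. Let $f_i(x)\propto e^{-n(x-x_i)^2}$ on $[\xl,\xh]$. For $i=1,2$, $V_i\to a_i$ uniformly as $n\to\infty$. Let $s_0$ maximize $V_2/V_1$ on $[b_0,b_1]$, and let $\lambda>1$ be the maximum. By \eqref{eq:r}, $s_0\to b_0$ and $\lambda\to r(b_0)$. In particular, $s_0<\wh b$ for large $n$. Choose $x_0\in(-\infty,x_1)$ so that $V_0(s_0)=0$. This is possible because $V_0(s_0)$ tends to $a(\xl,s_0)<0$ as $x_0\to-\infty$. By full range, Assumption~\ref{as:range} holds for both families.

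For $\wh b\le b<b'$, the increment $\psi(x,b')-\psi(x,b)$ is nonincreasing in $x$. By concavity of $u$, so is $\wt a(x,b)-\wt a(x,b')$. Hence $\wt V_2-\wt V_1$ is positive and nondecreasing on $[\wh b,\bh]$. As $\wt V_1$ falls to zero, $\wt V_2/\wt V_1$ therefore increases to infinity. Let $c\ge\wh b$ be the bid at which this ratio equals $\lambda$. Then
\begin{equation} \label{eq:sorted}
\wt V_2\le\lambda\wt V_1\ \text{ on }[s_0,c],\qquad\wt V_2\ge\lambda\wt V_1\ \text{ on }[c,\bh],
\end{equation}
and
\[
\frac{V_2(\wh b)-V_1(\wh b)}{\lambda-1}\le\wt V_1(c)\le\frac{V_2(\wh b)}{\lambda}.
\]
By \eqref{eq:bhat} and \eqref{eq:r}, the limits of these bounds lie strictly between $G_0a_1(b_0)$ and $a_1(b_0)$. Define $p_1$ by $G(p_0+p_1)\wt V_1(c)=G_0V_1(s_0)$, and let $p_2=1-p_0-p_1$. Both $p_1$ and $p_2$ are then positive and bounded away from zero for large $n$.

Put $U_i^*=G_0V_i(s_0)$, so that $U_0^*=0$ and $U_2^*=\lambda U_1^*$. Under $\Psi$, let class $0$ bid $s_0$, and let a type $t$ in class $i\ge1$ bid so that $G(t)\wt V_i(\wt\beta(t))=U_i^*$. This strategy is continuous and nondecreasing, and $\wt\beta(p_0+p_1)=c$. By \eqref{eq:sorted}, neither class $1$ nor class $2$ gains from the other's bids. Class $0$ makes a loss at bids above $s_0$, and bids outside the range of $\wt\beta$ are no better for anyone. Thus $\wt\beta$ is a monotone equilibrium with payoffs $U_i^*$.

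\textit{Step 3: payoffs under $\Phi$.} By Lemma~\ref{lemma:three}, $\Phi$ has symmetric equilibria, and all of them satisfy $U_i\ge U_i^*$. We claim that there is $\delta>0$ such that, for all large $n$, all of them satisfy
\begin{equation} \label{eq:gap}
\sum_ip_i(U_i-U_i^*)\ge\delta.
\end{equation}
If not, then $U_i\to G_0a_i(b_0)$ for $i=1,2$ along a sequence of equilibria with $n\to\infty$. The ranks of class $2$ lie above $p_0$, so that class has an optimal bid that wins with probability at least $G(p_0+p_2/2)$. Along a subsequence, these bids and probabilities converge to some $b$ and some $Q\in(G_0,1]$. In the limit,
\[
Qa_2(b)=G_0a_2(b_0),\qquad Qa_1(b)\le G_0a_1(b_0).
\]
The equality gives $a_2(b_1)<a_2(b)<a_2(b_0)$, so $b_0<b<b_1$. The two relations together give $r(b)\ge r(b_0)$. This contradicts \eqref{eq:r} and proves \eqref{eq:gap}.

By \eqref{eq:gap}, statement (iii) fails. By \eqref{eq:gap} and Proposition~\ref{prop:mlr}(i), $\Phi$ has no monotone equilibrium, so (ii) fails.

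\textit{Step 4: revenue.} Define
\[
K(i,t)=G(t)\big[\mu_i-I-u^{-1}(U_i^*/G(t))\big],
\]
extended continuously to $t=0$. This function is supermodular, because $\mu_i$ and $U_i^*$ increase with $i$ and $u^{-1}$ is convex. Let $R^*=N\int_0^1K(i(t),t)\,dt$, where $i(t)$ is the class of signal $t$. The variances of the $f_i$ tend to zero as $n\to\infty$, and profits are $1$-Lipschitz in $x$. The revenue from $\wt\beta$ is therefore $R^*-o(1)$.

Now take any symmetric equilibrium of $\Phi$. By \eqref{eq:rank}, applied to $\Phi$, and Jensen's inequality, a winner in class $i$ with rank $t$ has expected profit at least $u^{-1}(U_i/G(t))$. Let $\kappa$ be the right derivative of $u$ at zero. The slope of $u^{-1}$ on $[0,\infty)$ is at least $1/\kappa$, so the revenue is at most
\[
N\,\E[K(i(Y_1),T)]-\frac N\kappa\sum_ip_i(U_i-U_i^*)\le R^*-\frac{N\delta}{\kappa}.
\]
The last step uses the rearrangement inequality and \eqref{eq:gap}. For large $n$, every symmetric equilibrium of $\Phi$ thus raises strictly less than $\wt\beta$, and (iv) fails. \eop

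\end{document}
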